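# Recovering a simple vertex algebra from its simple Lie conformal algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Andrea proved that a simple noncommutative vertex algebra $V$ is an irreducible central extension of a simple Lie conformal algebra $\bar V$. We prove that this extension is the universal one, and that $\bar V$ determines $V$ as a vertex algebra, together with all its automorphisms. We also characterize the simple Lie conformal algebras that occur. No grading, conformal vector or finiteness condition is assumed. Finally, we show that a simple graded vertex algebra of polynomial growth is commutative.

## 1. Introduction

We work over a field $\Bbbk$ of characteristic $0$ and omit the prefix "super". Homomorphisms are even and ideals are parity-graded.

For subspaces $A,B$ of a Lie conformal algebra $R$, let $[A,B]$ be the span of the products $a_{(n)}b$ with $a\in A$, $b\in B$, $n\ge0$. Write $R'=[R,R]$, let $Z(R)$ be the centre, and put $\bar R=R/Z(R)$. We call $R$ *perfect* if $R=R'$.

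A *central extension* of $R$ is a surjective homomorphism $E\to R$ with central kernel. It is *irreducible* if $E$ is perfect. It is *universal* if it has a unique homomorphism over $R$ to every central extension of $R$. For a vertex algebra, all these terms refer to the underlying Lie conformal algebra.

### Previous results

- D'Andrea [D1] proved that $[U,V]$ is a vertex algebra ideal for every subspace $U$ of a vertex algebra $V$. He deduced that if $V$ is simple and noncommutative, then $\bar V$ is simple and $V\to\bar V$ is irreducible. A closing remark there asserts uniqueness of a simple vertex algebra structure when the central extension, with one-dimensional centre, a compatible grading and the vacuum are all prescribed.
- In [D2] he noted that $\bar V$ is strongly simple, meaning that $[r,\bar V]=\bar V$ for all $r\neq0$. He proved that purely even simple vertex algebras finitely generated over $\mathbb C[T]$ are commutative, and observed that no interesting simple examples of polynomial growth were known.
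- In [D3, §3] he asked how far the $\lambda$-bracket and the normally ordered product determine each other. For vertex operator algebras he showed that the product determines the bracket, and that the bracket determines the *ideals*.
- Bakalov and Kac [BK] showed that a vertex algebra is the same as a Lie conformal algebra with a unital product satisfying four conditions: $T$ is a derivation, the product is quasi-commutative, it is left-symmetric, and it satisfies the Wick formula
$$[a_\lambda\, bc]=[a_\lambda b]c+p(a,b)\,b[a_\lambda c]+\int_0^\lambda[[a_\lambda b]_\mu c]\,d\mu . \tag{W}$$

Here $p(a,b)=(-1)^{|a||b|}$. These are the strongest results on these questions that I know of.

### New results

A *Wick product* on a Lie conformal algebra is an even bilinear product satisfying (W). Nothing else is required of it. For a given bracket, (W) is an inhomogeneous linear condition on the product.

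**Main Theorem.** *Let $V$ and $W$ be simple noncommutative vertex algebras.*

1. *The map $V\to\bar V$ is the universal central extension of the simple Lie conformal algebra $\bar V$.*
2. *Every isomorphism of Lie conformal algebras $\bar V\to\bar W$ is induced by a unique isomorphism of vertex algebras $V\to W$. In particular, the vertex algebra $V$ and the Lie conformal algebra $\bar V$ have the same automorphism group.*
3. *A simple Lie conformal algebra arises in this way if and only if it has an irreducible central extension carrying a unital Wick product. That extension is then the universal one, and the product is unique.*

Part 1 strengthens the main theorem of [D1] from "irreducible" to "universal". Part 2 shows that the simple algebra found there is a complete invariant. Part 3 is a converse.

The Main Theorem follows from three results that do not assume simplicity.

**Theorem A.** *Let $V$ be a vertex algebra. Every central extension of the Lie conformal algebra $V$ splits if and only if $V$ is perfect. In that case the splitting is unique, and $V\to V/C$ is a universal central extension for every central Lie conformal ideal $C$.*

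**Theorem B.** *Let $V,W$ be arbitrary vertex algebras and $\phi:V\to W$ a surjective homomorphism of Lie conformal algebras. Then*
$$\phi(a_{(n)}b)=\phi(a)_{(n)}\phi(b)\qquad\text{for all } a,b\in V',\ n\in\mathbb Z .$$
*If $V$ is perfect, then $\phi$ is a homomorphism of vertex algebras.*

**Theorem C.** *A perfect Lie conformal algebra has at most one Wick product. If this product exists and has a two-sided unit, then it is the normally ordered product of a vertex algebra with the given $\lambda$-bracket.*

Thus the bracket of any vertex algebra determines the product on $V'$, which answers the question of [D3] in the remaining direction. In the perfect case, three of the four Bakalov–Kac conditions are redundant.

Since $V'$ is an ideal, $V$ is perfect exactly when $\mathbf 1\in V'$. This holds, for example, whenever $V$ contains a Virasoro element of nonzero central charge.

The last result concerns the suggestion in [D1] to look for simple vertex algebras of polynomial growth. A *grading* is a decomposition $V=\bigoplus_{m\in\frac12\mathbb Z}V_m$ into parity-graded subspaces with $\mathbf 1\in V_0$ and $(V_m)_{(j)}V_n\subset V_{m+n-j-1}$.

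**Theorem D.** *If $V\ne0$ is a perfect graded vertex algebra, then $\sum_{|m|\le n}\dim V_m$ grows faster than every polynomial in $n$. Hence a simple graded vertex algebra of polynomial growth is commutative.*

Theorems A and B belong to the circle of questions that Herstein [H] studied for associative rings, but their literal associative analogues are false. The simple algebra of differential operators on $\mathbb C^\times$ has the nonsplit Lie central extension $W_{1+\infty}$. The negative transpose is a Lie automorphism of a matrix algebra that is not multiplicative.

## 2. Wick products and separation of points

Put $T^{(k)}=T^k/k!$. Commutators are supercommutators, and elements appearing in signs are homogeneous. A Lie conformal algebra is a $\Bbbk[T]$-module $R$ with products $a_{(n)}b$ for $n\ge0$, vanishing for $n\gg0$, such that

$$(Ta)_{(n)}=[T,a_{(n)}]=-n\,a_{(n-1)}, \tag{2.1}$$

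$$a_{(n)}b=p(a,b)\sum_{i\ge0}(-1)^{n+i+1}T^{(i)}\big(b_{(n+i)}a\big), \tag{2.2}$$

$$[a_{(m)},b_{(n)}]=\sum_{j\ge0}\binom mj (a_{(j)}b)_{(m+n-j)} . \tag{2.3}$$

We use the following standard construction [K, §2.7]. Let $\mathcal L$ be spanned by symbols $a_n$, for $a\in R$ and $n\in\mathbb Z$, which are linear in $a$ and subject to $(Ta)_n=-na_{n-1}$. Then $\mathcal L$ is a Lie algebra under
$$[a_m,b_n]=\sum_{j\ge 0}\binom mj(a_{(j)}b)_{m+n-j},$$
and $a_n\mapsto-na_{n-1}$ is a derivation of it. Let $\mathcal L_+$ be the span of the $a_n$ with $n\ge0$. Since $a_{-k-1}=(T^{(k)}a)_{-1}$, the space $\mathcal L$ is spanned by $\mathcal L_+$ and the elements $a_{-1}$.

For the rest of this section, $R$ carries a Wick product. Every vertex algebra is an example. Define
$$a_{(-k-1)}b=(T^{(k)}a)\,b\quad(k\ge0),\qquad Y(a,z)=\sum_{n\in\mathbb Z}a_{(n)}z^{-n-1}.$$
Then $(Ta)_{(n)}=-na_{(n-1)}$ for all $n\in\mathbb Z$. So $\rho(a_n)=a_{(n)}$ defines a linear map $\rho:\mathcal L\to\operatorname{End}R$.

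Formula (W) is precisely (2.3) for $m\ge0$ and $n=-1$. Therefore
$$[\rho(x),\rho(y)]=\rho([x,y])\qquad(x\in\mathcal L_+,\ y\in\mathcal L). \tag{2.4}$$
In other words, (2.3) holds for all $m\ge0$ and $n\in\mathbb Z$.

Let $K=\Bbbk[z,z^{-1}]$. For $f=\sum_n f_n(z)t^n\in K[t]$, put $f^{(j)}=\partial_t^jf/j!$ and
$$a[f]=\sum_{n\ge0}f_n(z)\,a_{(n)} .$$
This is an operator on $R((z))$. By $K$-linearity, (2.3) and (2.4) give

$$\big[a[f],b[g]\big]=\sum_{j\ge0}(a_{(j)}b)[f^{(j)}g], \tag{2.5}$$

$$a[f]\,Y(b,z)c=\sum_{j\ge0}f^{(j)}\big|_{t=z}\,Y(a_{(j)}b,z)c+p(a,b)\sum_{j\ge0}f^{(j)}\big|_{t=0}\,Y(b,z)a_{(j)}c . \tag{2.6}$$

For each $N\ge1$, choose $\chi_N\in\Bbbk[x]$ with $\chi_N\equiv1 \bmod x^N$ and $\chi_N\equiv0\bmod (x-1)^N$. Put $e_N=\chi_N(t/z)\in K[t]$, so that
$$e_N\equiv1 \bmod t^N,\qquad e_N\equiv0\bmod (t-z)^N .$$
The next lemma is an explicit form of the separation argument in [D1].

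**Lemma 2.1.** *Suppose that $a_{(i)}b=a_{(i)}c=0$ for all $i\ge N$. Then, for all $n\ge0$,*

$$a[t^ne_N]\,Y(b,z)c=p(a,b)\,Y(b,z)a_{(n)}c, \tag{2.7}$$

$$a[(t-z)^n(1-e_N)]\,Y(b,z)c=Y(a_{(n)}b,z)c. \tag{2.8}$$

*Proof.* The first sum in (2.6) depends only on $f$ modulo $(t-z)^N$. The second depends only on $f$ modulo $t^N$. ∎

For a vertex algebra $V$, (2.8) shows that $x_{(k)}c\in[U,V]$ whenever $x\in[U,V]$, $c\in V$ and $k\in\mathbb Z$. Together with $Tx=x_{(-2)}\mathbf 1$ and skew-symmetry, this recovers over $\Bbbk$ D'Andrea's theorem that $[U,V]$ is an ideal.

**Lemma 2.2.** *Suppose that $R$ is perfect or that its Wick product is unital. Let $F\subset R$ be finite. Then $R'$ is spanned by the vectors $a_{(n)}w$ such that $a,w$ are homogeneous, $n\ge0$, and $a_{(n)}F=0$.*

*Proof.* Let $J\subset R'$ be the span of these vectors. Given homogeneous $a,b,c$, choose $N$ so that $a_{(i)}$ kills $F\cup\{b,c\}$ for all $i\ge N$. Since $t^N$ divides $1-e_N$, all coefficients of (2.8) lie in $J$.

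Hence $x_{(k)}c\in J$ for all $x\in R'$, $c\in R$ and $k\in\mathbb Z$. In the unital case, take $k=-1$ and let $c$ be the unit. In the perfect case, use $R'=[R',R]$. ∎

For vertex algebras, the next lemma is a known consequence of weak associativity (see [LL, §4.5]). We need to derive it from (W) alone.

**Lemma 2.3.** *Let $a,b\in R$ be homogeneous, let $m,n\ge0$, and let $F\subset R$ be finite. Then $a_{(m)}b_{(n)}$ agrees on $F$ with a finite linear combination of operators $c_{(k)}$, where $k\ge0$ and $|c|=|a|+|b|$.*

*Proof.* We may assume that $F$ consists of homogeneous elements. Choose $N$ with $w_{(i)}a=w_{(i)}b=0$ for all $w\in F$ and $i\ge N$. Write $\chi_N=\sum_r\kappa_rx^r$.

Apply (2.7) to $w[t^ke_N]\,Y(a,z)b$ and take the coefficient of $z^{-l-1}$. For $w\in F$ and $k\ge0$ this gives
$$a_{(l)}w_{(k)}b=p(a,w)\sum_r\kappa_r\,w_{(k+r)}\big(a_{(l-r)}b\big). \tag{2.9}$$
From (2.1) we have
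$$a_{(m)}T^{(i)}=\sum_{s+h=i}\binom ms T^{(h)}a_{(m-s)}.$$
Now use (2.2), this identity, (2.9), and (2.2) again:
$$
\begin{aligned}
a_{(m)}b_{(n)}w
&=p(b,w)\sum_{s,h\ge0}(-1)^{n+s+h+1}\binom ms T^{(h)}a_{(m-s)}w_{(n+s+h)}b\\
&=p(a,w)p(b,w)\sum_{r,s,h\ge0}(-1)^{n+s+h+1}\kappa_r\binom ms T^{(h)}w_{(n+s+r+h)}\big(a_{(m-s-r)}b\big)\\
&=\sum_{r,s\ge0}(-1)^r\kappa_r\binom ms\big(a_{(m-s-r)}b\big)_{(n+s+r)}w .
\end{aligned}
$$
The last sum is finite, and the operator in it does not depend on $w\in F$. ∎

## 3. The bracket determines the product

For a homogeneous operator $X$ on $R$, let $X_i$ denote $X$ acting on the $i$-th factor of $R^{\otimes d}$, with the Koszul sign. Put $\Delta(X)=\sum_iX_i$.

Let $I$ be a Lie conformal ideal of $R$. An even linear map $D:R^{\otimes d}\to R/I$ is *invariant* if
$$a_{(n)}D=D\,\Delta(a_{(n)})\qquad(a\in R,\ n\ge0).$$

**Proposition 3.1.** *Let $R$ carry a Wick product, and let $D:R^{\otimes d}\to R/I$ be invariant.*

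1. *If the product is unital and $d=2$, then $D(R'\otimes R')=0$.*
2. *If $R$ is perfect and $d\ge2$, then $D=0$.*

*Proof.* Let $X=a_{(m)}$ and $X'=b_{(n)}$, with $a,b$ homogeneous and $m,n\ge0$. Let $\xi$ be a tensor product of $d$ homogeneous vectors.

Apply Lemma 2.3 to the set consisting of the factors of $\xi$ and a representative of $D\xi$. It gives a linear combination $X''$ of nonnegative modes that agrees with $XX'$ on this set. Hence
$$D\Delta(X)\Delta(X')\xi=XX'D\xi=X''D\xi=D\Delta(X'')\xi=D\Delta(XX')\xi .$$
Subtracting the last expression from the first, we obtain
$$D\Big(\sum_{i\ne j}X_iX'_j\,\xi\Big)=0. \tag{3.1}$$

Write $\xi=\eta\otimes w$, and suppose that $X'$ kills each of the $d-1$ factors of $\eta$. Only the terms with $j=d$ remain in (3.1), so
$$D\big(\Delta(X)\eta\otimes X'w\big)=0.$$
For fixed $\eta$, these vectors $X'w$ span $R'$, by Lemma 2.2. Therefore
$$D\big(\Delta(X)\eta\otimes R'\big)=0\qquad\text{for all }X,\eta. \tag{3.2}$$
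For $d=2$ this proves part 1.

For part 2, it remains to show that the vectors $\Delta(X)\eta$ span $R^{\otimes(d-1)}$. Write $\eta=\eta'\otimes v$, and let $X$ kill all factors of $\eta'$. Then $\Delta(X)\eta=\pm\eta'\otimes Xv$. By Lemma 2.2 these vectors span $\eta'\otimes R$. ∎

### Proof of Theorem B

Identify $W$ with $V/\ker\phi$ as a Lie conformal algebra, and put
$$D(b\otimes c)=\phi(bc)-\phi(b)\phi(c).$$
The integral term of (W) involves only brackets, so $\phi$ preserves it. Subtracting (W) in $W$ from the image of (W) in $V$ therefore shows that $D$ is invariant.

By Proposition 3.1, $D(V'\otimes V')=0$. This is the assertion for $n=-1$. It follows for all $n<0$, because $V'$ is $T$-stable and $\phi$ commutes with $T$. For $n\ge0$ it holds by hypothesis.

If $V$ is perfect, then $\phi$ preserves all products. By surjectivity, $\phi(\mathbf 1)$ is then a unit of $W$, so it is the vacuum. ∎

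**Remark.** One cannot replace $V'\times V'$ by $V'\times V$ in Theorem B. The universal Virasoro vertex algebra of central charge $0$ is $\Bbbk\mathbf 1\oplus V_+$, where $V_+=V'$ is the part of positive weight. The map $\phi$ that fixes $V_+$ and doubles $\mathbf 1$ is a Lie conformal automorphism. It satisfies $\phi(a\mathbf 1)\ne\phi(a)\phi(\mathbf 1)$ for $0\neq a\in V_+$.

### Proof of Theorem C

The difference of two Wick products is an invariant map $R^{\otimes2}\to R$. It vanishes by Proposition 3.1, which proves uniqueness.

Now fix a Wick product. Form $\tilde{\mathcal L}=\Bbbk\tau\ltimes\mathcal L$, where $\tau$ is even and $[\tau,a_n]=-na_{n-1}$. Extend $\rho$ by $\rho(\tau)=T$, and put
$$\Omega(x,y)=[\rho(x),\rho(y)]-\rho([x,y]).$$
By (2.1) and (2.4), $\Omega$ vanishes when either argument lies in $\mathcal L_+$. The Jacobi identities in $\tilde{\mathcal L}$ and $\operatorname{End}R$ then give
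$$[\rho(u),\Omega(x,y)]=\Omega([u,x],y)+p(u,x)\,\Omega(x,[u,y])\qquad(u\in\mathcal L_+). \tag{3.3}$$
For $m\ge0$ we have
$$[a_m,\tau]\equiv0,\qquad[a_m,b_{-1}]\equiv(a_{(m)}b)_{-1}\pmod{\mathcal L_+}.$$
So (3.3) shows that the two even maps
$$b\otimes w\mapsto\Omega(\tau,b_{-1})w,\qquad b\otimes c\otimes w\mapsto\Omega(b_{-1},c_{-1})w$$
are invariant. Both vanish by Proposition 3.1. Since $\tilde{\mathcal L}$ is spanned by $\tau$, $\mathcal L_+$ and the $b_{-1}$, we conclude that $\Omega=0$.

Thus (2.1) and (2.3) hold for all integers $m,n$. The first gives translation invariance:
$$[T,Y(a,z)]=Y(Ta,z)=\partial_zY(a,z).$$
The second gives
$$[Y(a,z),Y(b,w)]=\sum_{j\ge0}Y(a_{(j)}b,w)\,\frac{\partial_w^j}{j!}\delta(z-w).$$
This sum is finite, so locality holds. Each $Y(a,z)$ is a field by construction.

Finally, let $\mathbf 1$ be a two-sided unit. It is even, since its even part is also a unit. As $T$ is a derivation of the product, $T\mathbf 1=T(\mathbf 1\mathbf 1)=2T\mathbf 1$, so $T\mathbf 1=0$. Hence $Y(\mathbf 1,z)$ is constant in $z$ and equals the identity. By (2.2), $a_{(n)}\mathbf 1=0$ for $n\ge0$, so $Y(a,z)\mathbf 1\in a+zR[[z]]$. All the vertex algebra axioms hold. ∎

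## 4. Central extensions

Let $V$ be a perfect vertex algebra, and let $\pi:E\to V$ be a central extension of Lie conformal algebras. For $a\in V$, let $\tilde a\in E$ denote any lift.

The product $\tilde a_{(n)}\tilde w$ does not depend on the lifts. So for $f=\sum_n f_n(z)t^n\in K[t]$ we may define
$$a\{f\}w=\sum_nf_n(z)\,\tilde a_{(n)}\tilde w\qquad(w\in V).$$
This extends coefficientwise to a map $a\{f\}:V((z))\to E((z))$. Identity (2.3) in $E$ gives
$$a\{f\}\,b[g]-p(a,b)\,b\{g\}\,a[f]=\sum_{r\ge0}(a_{(r)}b)\{f^{(r)}g\}. \tag{4.1}$$

Put $q=t(t-z)$. By (2.6), $c[h]$ kills $Y(v,z)w$ whenever $h$ is divisible by a sufficiently high power of $q$. We first show that this remains true in $E$.

**Lemma 4.1.** *For all $c,v,w\in V$ there is an $M$ such that $c\{h\}\,Y(v,z)w=0$ for every $h\in q^MK[t]$.*

*Proof.* Put $y=Y(v,z)w$. Since $V$ is perfect, we may assume that $c=a_{(j)}b$ with $j\ge0$ and $a,b$ homogeneous. Fix $a$ and $b$, and use descending induction on $j$. The assertion is trivial for large $j$.

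By (2.6), there is an $L$ such that $a[f]y=b[f]y=0$ for all $f\in q^LK[t]$. Then (4.1) gives
$$\sum_r(a_{(r)}b)\{f^{(r)}g\}\,y=0\qquad(f,g\in q^LK[t]).$$
Take $f=t^iq^L$ and $g=\binom ji(-t)^{j-i}q^Lh$, with $h\in K[t]$, and sum over $0\le i\le j$. Note that $f^{(r)}$ is the coefficient of $x^r$ in $f(t+x)$, and that
$$\sum_i\binom ji(t+x)^i(-t)^{j-i}=x^j.$$
The result is
$$(a_{(j)}b)\{q^{2L}h\}\,y=-\sum_{r>j}(a_{(r)}b)\big\{(q^L)^{(r-j)}q^Lh\big\}\,y .$$
The sum on the right is finite. By induction it vanishes when $h$ is divisible by a sufficiently high power of $q$. ∎

**Lemma 4.2.** *Suppose that a finite sum $\sum_i a^i_{(n_i)}w^i$, with all $n_i\ge0$, is zero in $V$. Then $\sum_i\tilde a^i_{(n_i)}\tilde w^i=0$ in $E$.*

*Proof.* We may assume that all $a^i$ and $w^i$ are homogeneous. Since $V$ is perfect and $\mathbf 1$ is even, we can write
$$\mathbf 1=\sum_ku^k_{(j_k)}v^k,$$
where $j_k\ge0$ and $u^k,v^k$ are homogeneous of the same parity. Put
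$$f_i=t^{n_i}e_N,\qquad g_k=(t-z)^{j_k}(1-e_N),\qquad y_{ik}=Y(v^k,z)w^i .$$
For sufficiently large $N$, the following hold for all $i,k$ and all $r\ge 0$:

1. $\sum_ku^k[g_k]\,y_{ik}=Y(\mathbf 1,z)w^i=w^i$.
2. $a^i[f_i]\,y_{ik}=p(a^i,v^k)\,Y(v^k,z)\,a^i_{(n_i)}w^i$.
3. $a^i\{f_i\}w^i=\tilde a^i_{(n_i)}\tilde w^i$.
4. $(a^i_{(r)}u^k)\{f_i^{(r)}g_k\}\,y_{ik}=0$.

Statements 1 and 2 follow from Lemma 2.1. Statement 3 holds because $f_i\equiv t^{n_i}\bmod t^N$ and $\tilde a^i_{(n)}\tilde w^i=0$ for $n\gg0$. For statement 4, only finitely many triples $(i,k,r)$ have $a^i_{(r)}u^k\ne0$. For each of them, $f_i^{(r)}g_k$ is divisible by $(t-z)^{N-r}t^N$, so Lemma 4.1 applies once $N$ is large.

We now use statements 3 and 1, then (4.1) with statement 4, and finally statement 2:
$$
\begin{aligned}
\tilde a^i_{(n_i)}\tilde w^i
&=\sum_ka^i\{f_i\}\,u^k[g_k]\,y_{ik}\\
&=\sum_kp(a^i,u^k)\,u^k\{g_k\}\,a^i[f_i]\,y_{ik}\\
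&=\sum_ku^k\{g_k\}\,Y(v^k,z)\big(a^i_{(n_i)}w^i\big).
\end{aligned}
$$
The signs cancel because $|u^k|=|v^k|$. The linear map $\sum_ku^k\{g_k\}Y(v^k,z)$ does not depend on $i$. Summing over $i$ proves the lemma. ∎

### Proof of Theorem A

Suppose that $V$ is perfect, and let $\pi:E\to V$ be a central extension. By Lemma 4.2, the rule
$$s(a_{(n)}b)=\tilde a_{(n)}\tilde b\qquad(n\ge0)$$
defines an even linear map $s:V=V'\to E$ with $\pi s=\mathrm{id}$.

Taking $\tilde a=s(a)$ and $\tilde b=s(b)$ shows that $s$ preserves the nonnegative products. It commutes with $T$, because
$$sT(a_{(n)}b)=(T\tilde a)_{(n)}\tilde b+\tilde a_{(n)}T\tilde b=Ts(a_{(n)}b).$$
So $s$ is a splitting. Every splitting satisfies the rule defining $s$, so the splitting is unique.

Let $C$ be a central ideal and $E_1\to V/C$ a central extension. Homomorphisms $V\to E_1$ over $V/C$ correspond to splittings of the central extension $V\times_{V/C}E_1\to V$. There is exactly one, so $V\to V/C$ is universal.

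Conversely, suppose that $V'\ne V$. Then $\mathbf 1\notin V'$, since $V'$ is a vertex algebra ideal. Choose an even surjection $P\to V/V'$ from a free $\Bbbk[T]$-module, and give $P$ the zero bracket. Then $V\times_{V/V'}P\to V$ is a central extension.

A splitting would give a $\Bbbk[T]$-linear map $V\to P$ lifting $V\to V/V'$. Such a map kills $\mathbf 1$, because $T\mathbf 1=0$ and $P$ is torsion-free. This contradicts $\mathbf 1\notin V'$. ∎

## 5. Proof of the Main Theorem

**Part 1.** We first recall the argument of [D1]. The ideal $V'$ is nonzero, so $V$ is perfect. If $I$ is a proper Lie conformal ideal, then $[I,V]\subset I$ is a proper vertex algebra ideal. It is therefore zero, and $I\subset Z(V)$. As $\bar V$ is nonzero and perfect, it is simple. Universality now follows from Theorem A.

**Part 2.** Let $\psi:\bar V\to\bar W$ be an isomorphism. We apply the usual lifting argument for universal central extensions (compare [KLP, §2.5]). By part 1, $\psi$ and $\psi^{-1}$ lift uniquely to Lie conformal homomorphisms $\phi:V\to W$ and $\phi':W\to V$. Both composites lift the identity, so by uniqueness they are identities. By Theorem B, $\phi$ is an isomorphism of vertex algebras.

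**Part 3.** The condition is necessary, because $V\to\bar V$ is such an extension.

Conversely, let $S$ be simple, and let $R\to S$ be an irreducible central extension with a unital Wick product. Since $Z(S)=0$, the kernel is $Z(R)$. By Theorem C, the product is unique and makes $R$ a vertex algebra. This vertex algebra is noncommutative, and the extension is universal by Theorem A.

It remains to prove that $R$ is simple. Let $I$ be a vertex algebra ideal. Its image in $S$ is either $S$ or $0$.

In the first case, $R=I+Z(R)$, so $R=R'\subset I$.

In the second case, $I\subset Z(R)$. For $c\in I$, all coefficients of $Y(b,z)c$ are then central. So (2.8) gives $Y(a_{(n)}b,z)c=0$ for all $a,b$ and $n\ge0$. Since $\mathbf 1\in R'$, we get $c=Y(\mathbf 1,z)c=0$. Thus $I=0$. ∎

The proof of part 2 uses only that $V$ and $W$ are perfect. So any two perfect vertex algebras with $\bar V\cong\bar W$ are isomorphic.

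**Example.** Moriwaki [M] proved that the group of all vertex algebra automorphisms of the real moonshine module $V^\natural_{\mathbb R}$ is the Monster. The centre of $V^\natural_{\mathbb R}$ is killed by $L_0$, so it equals $\mathbb R\mathbf 1$. By the Main Theorem, the Monster is the full automorphism group of the simple real Lie conformal algebra $V^\natural_{\mathbb R}/\mathbb R\mathbf 1$.

## 6. Growth: proof of Theorem D

In this section, "homogeneous" refers to both weight and parity. After passing to the quotient by a maximal proper graded ideal, we may assume that $V$ has no nontrivial graded ideals. The quotient is still nonzero and perfect.

For a homogeneous $w\ne0$, the annihilator $\{v:Y(v,z)w=0\}$ is a graded ideal. Indeed, it is $T$-stable, and it is stable under every $u_{(n)}$ by weak associativity [LL]:
$$(x+z)^lY(Y(u,x)v,z)w=(x+z)^lY(u,x+z)Y(v,z)w\qquad(l\gg0).$$
This ideal does not contain $\mathbf 1$, so it is zero. By induction on $d$, every homogeneous $c\ne0$ satisfies
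$$Y(c,z_1)\cdots Y(c,z_d)\mathbf 1\ne0. \tag{6.1}$$

Write $a_\lambda=\sum_{n\ge0}\lambda^na_{(n)}/n!$. Choose homogeneous $a,b$ with $a_\lambda b\ne0$, and fix $d\ge1$. We will show that $\sum_{|m|\le n}\dim V_m$ is at least a positive constant times $n^d$ for large $n$.

**Step 1: a generating series.** Let $B$ be the finite set of nonzero vectors $a_{(j_1)}\cdots a_{(j_r)}b$ with $0\le r\le d$ and all $j_i\ge0$. Choose $N\equiv|b| \pmod 2$ that is a locality bound for all pairs in $B$. Put $\Pi=\prod_{i<k}(z_i-z_k)^N$.

By locality and the vacuum axiom,
$$\Pi\,Y(b_1,z_1)\cdots Y(b_d,z_d)\mathbf 1\in V[[z_1,\dots,z_d]]\qquad(b_i\in B). \tag{6.2}$$
In (6.2), the coefficient of a monomial of degree $n$ has weight $n+\sum_i\operatorname{wt}b_i-N\binom d2$. By the choice of parity of $N$, the series
$$F=\Pi\,Y(b,z_1)\cdots Y(b,z_d)\mathbf 1$$
is symmetric in $z_1,\dots,z_d$.

**Step 2: applying $a$.** We have $[a_\lambda,Y(v,z)]=e^{\lambda z}Y(a_\lambda v,z)$ and $a_\lambda\mathbf 1=0$. Hence
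$$a_{\lambda_1}\cdots a_{\lambda_d}F=\sum_{\sigma}e^{\sum_i\lambda_iz_{\sigma(i)}}F_\sigma ,$$
where $\sigma$ runs over all maps from $\{1,\dots,d\}$ to itself. Each $F_\sigma$ is a polynomial in the $\lambda_i$ whose coefficients are linear combinations of series (6.2). In particular,
$$F_{\mathrm{id}}=\pm\Pi\,Y(a_{\lambda_1}b,z_1)\cdots Y(a_{\lambda_d}b,z_d)\mathbf 1 .$$
This is nonzero by (6.1), since multiplication by $\Pi$ is injective on $V((z_1))\cdots((z_d))$.

Choose a linear functional $\ell$ on $V$, supported on a single weight space, with $\ell(F_{\mathrm{id}})\ne0$. By the weight formula in Step 1, each $P_\sigma=\ell(F_\sigma)$ is a polynomial in both $\lambda$ and $z$. We obtain
$$\ell(a_{\lambda_1}\cdots a_{\lambda_d}F)=\sum_\sigma P_\sigma(\lambda,z)\,e^{\sum_i\lambda_iz_{\sigma(i)}}. \tag{6.3}$$
The left side is symmetric in $z$, and the exponentials are linearly independent over $\Bbbk[\lambda,z]$. So the $d!$ terms with bijective $\sigma$ are obtained from the identity term by permuting the $z_i$.

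**Step 3: many vectors.** Choose $M$ larger than the degrees of all the $P_\sigma$. Let $\mathcal S_n$ be the space of symmetric polynomials in $x_1,\dots,x_d$ that have degree at most $n$ and are divisible by $(x_1\cdots x_d)^M$. There is a constant $\gamma>0$ with $\dim\mathcal S_n\ge\gamma n^d$ for large $n$.

For $\varphi\in\mathcal S_n$, put $v_\varphi=\varphi(\partial_z)F|_{z=0}$. These vectors lie in $\bigoplus_{|m|\le n+n_0}V_m$, for a constant $n_0$ independent of $n$.

If $\sigma$ is not bijective, some $z_k$ is missing from its exponential, so $\varphi(\partial_z)$ kills that term of (6.3). Write $P_{\mathrm{id}}=\sum c_{\alpha\beta}\lambda^\alpha z^\beta$, and put $Q=\sum c_{\alpha\beta}\lambda^\alpha\partial_\lambda^\beta\neq0$. Since $\varphi$ is symmetric, (6.3) gives
$$\ell(a_{\lambda_1}\cdots a_{\lambda_d}v_\varphi)=d!\;Q\varphi(\lambda).$$
Thus $v_\varphi=0$ implies $Q\varphi=0$.

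**Step 4: the kernel is small.** For $\mu\in\mathbb Z_{\ge0}^d$, write $Q\lambda^\mu=\sum_{\nu}q_\nu(\mu)\lambda^{\mu+\nu}$. Here $\nu$ runs over a finite subset of $\mathbb Z^d$, and the $q_\nu$ are polynomials, not all zero. Let $\nu$ be lexicographically largest with $q_\nu\ne0$.

If $\varphi\ne0$ and $Q\varphi=0$, then the lexicographically leading exponent $\mu$ of $\varphi$ satisfies $q_\nu(\mu)=0$. A nonzero polynomial has $O(n^{d-1})$ zeros in $\{0,\dots,n\}^d$. Hence the kernel of $Q$ on $\mathcal S_n$ has dimension $O(n^{d-1})$, and
$$\sum_{|m|\le n+n_0}\dim V_m\ \ge\ \gamma n^d-O(n^{d-1}).$$
Since $d$ was arbitrary, the growth is superpolynomial. The last assertion of Theorem D follows because a simple noncommutative vertex algebra is perfect. ∎
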